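# Quantum link invariants from one recurrence and three arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maria's theorem says that a fixed Reshetikhin–Turaev invariant of an n-crossing link diagram of carving-width cw can be computed in time poly(n)·N^{3cw/2} with O(N^{cw}+n) memory words. We give a short proof of both bounds for arbitrary coloured links. The time bound follows by expanding the matrix product that defines the invariant and regrouping the sum. The memory bound follows from a four-step register identity that evaluates the same sum in three arrays.

## 1. Statement and context

### The theorem

Let R be ℤ[q] or ℤ[q,q⁻¹]. Fix a strict ribbon category 𝒞 of R-modules, with the usual tensor product and unit. Fix free modules V₁,…,V_m in 𝒞 of rank at most N.

The input is a diagram D of an oriented framed link whose components are coloured V₁,…,V_m. It has n crossings, where framing twists count as crossings. The output is the invariant J = J^𝒞(V₁,…,V_m) ∈ R.

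For a set X of vertices of a graph, let δX be the set of edges with exactly one end in X. A *carving* is a rooted binary tree whose leaves are the vertices of the graph. We identify each node with the set of leaves below it. The *width* of the carving is the maximum of |δX| over its nodes. The *carving-width* of the graph is the least possible width. Let cw be the carving-width of the plane graph of D.

**Theorem** (Maria [M, Theorem 1.1]). *The invariant J can be computed in O(poly(n)·N^{3cw/2}) machine operations with O(N^{cw}+n) memory words.*

Planar graphs have tree-width tw = O(√n) [LT], and graphs of maximum degree 4 satisfy cw ≤ 4(tw+1) [Bi]. So the time is also poly(n)·N^{O(√n)}. The 2019 preprint omits the constant in cw = O(√n) when it states this consequence. The published version has N^{O(√n)}.

**Machine model.** We use a random-access machine with words of O(cw + log n) bits, enough to address the memory. The coefficients of J are written out one after another. As in [M], the memory bound does not charge the scratch space used beforehand to prepare the diagram and find a carving.

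Charging that space and storing the whole output adds O(n² log n) bits. Even then, our bound is at least as strong as either memory count in [M]. Section 5.2 there counts a whole polynomial as one unit, and the bit count in Proposition 6.2 has an additive term larger than n³.

### Previous work

Maria's proof works inside the graphical calculus. It realises a carving by Jordan curves and merges tangles by isotopies, with a case analysis at each merge.

The simplest earlier proof of the time bound that I know is Li's [Li], which uses tensor networks. Its main results are stated for knots with one colour, with a remark that they extend to links. They give a good explicit polynomial factor, but no memory bound.

The contraction of tensor networks along trees is well known [MS, O, DDV, JAW]. In particular, O'Gorman's argument [O] gives O(nN^{3w/2}) ring operations and O(nN^w) stored scalars for a carving of width w. The count behind the factor 3/2 goes back to Bienstock [Bi].

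### What is new

The contraction recurrence is the known one. This paper makes two contributions.

1. **A shorter route to the time bound, for all coloured links** (§§2–3). We apply the recurrence directly to the definition of J, which removes the following machinery.

   | Step | Maria | Li | Here |
   |---|---|---|---|
   | Diagram to algebra | Bond carvings, Jordan curves, marked points, sliding isotopies | Long knots, rotation numbers, a ribbon element, scalar action on the colour | Expand a matrix product |
   | Merging and its cost | Three configurations, two bridge cases, seven compositions | Contraction sequences, contraction-width, its comparison with carving-width | One formula and one double count |

2. **A short proof of the memory bound** (§4). Bounding each table by N^{cw} is not enough, because a depth-first traversal can leave about log n tables waiting on its stack. These are not counted in [M]. We show that three tables suffice, by applying ideas of Ben-Or and Cleve [BC] and of Brent [Br]. The price is a larger polynomial factor in the time.

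### Results used

Besides the definition of J and elementary number theory, the proof uses two standard graph algorithms. It uses no lemma of [M] or [Li].

- **Drawing** [Sch]. A simple plane graph with k vertices can be drawn in linear time with straight edges on an O(k)×O(k) grid, preserving its embedding.
- **Carving** [ST]. A minimum-width carving of a planar multigraph of size k can be found in polynomial time. The algorithm is a sequence of O(k²)-time tests, so it needs O(k²) words. Maria's proof uses this algorithm too.

## 2. The invariant is a sum over edge labellings

Recall the definition of J ([RT]; [T, Theorem I.2.5]). Cut the diagram by horizontal lines into layers. Each layer consists of vertical strands and one *piece*: a crossing, a twist, a cap or a cup. Each strand carries a module V_i or V_i\*, which is free of rank at most N. A layer with piece v represents the map id ⊗ A_v ⊗ id, where A_v depends only on the type, orientations and colours of v. The composite of the layers is a map R → R, and this map is multiplication by J.

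Fix bases of all V_i and V_i\*. Then the A_v come from a fixed finite list of matrices over R. We need nothing else about 𝒞.

A layered picture with ℓ = O(n) pieces can be found in polynomial time. Subdivide each edge of D twice, draw the resulting simple graph with straight edges, and tilt the picture so that the vertices have distinct heights. Turn each crossing or twist upright inside a small disc, which creates O(1) caps and cups. All other caps and cups are at subdivision points.

Let G be the plane graph whose vertices are the pieces and whose edges are the strands joining them. It has at most 2ℓ edges. It has no loops, since each edge joins two different layers.

A *labelling* of a set of edges gives each edge a basis index in {1,…,N}. Let A_v(σ) be the entry of A_v selected by the labels that σ puts on the edges at v. Set it to 0 if a label exceeds the rank of its module.

An entry of id ⊗ A_v ⊗ id equals the corresponding entry of A_v if every vertical strand has the same index at both ends. Otherwise it is 0. Multiplying out the layers therefore gives

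$$
J=\sum_{\sigma:E(G)\to\{1,\dots,N\}}\ \prod_{v\in V(G)}A_v(\sigma). \tag{1}
$$

**Lemma 1.** *G has carving-width at most max(cw, 4).*

*Proof.* Regard a crossingless circle of D as a loop at one vertex, which does not affect carving-width. Then G is a subdivision of the graph of D. When a new vertex s subdivides an edge uv, replace the leaf u of the carving by a node with children u and s. Since s is always on the same side as u, every old cut keeps its size. The two new leaves have cuts of size at most 4. ∎

Compute a minimum-width carving of G, and call its width w. This ends the preprocessing. Since N is fixed, N^w = O(N^{cw}).

## 3. The time bound

For a node X and a labelling σ of δX, put

$$
t_X(\sigma)=\sum_{\tau}\ \prod_{v\in X}A_v(\sigma,\tau),
$$

where τ ranges over the labellings of the edges with both ends in X. The table t_X has at most N^w entries. At a leaf v it is A_v. At the root it is J, by (1).

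Let X have children P and Q. An edge inside X lies inside P, lies inside Q, or joins P to Q. By distributivity,

$$
t_X(\sigma)=\sum_{\rho}t_P(\sigma,\rho)\,t_Q(\sigma,\rho). \tag{2}
$$

Here ρ ranges over the labellings of the edges joining P to Q, and each table reads only the labels on its own boundary.

Computing all of t_X takes one multiplication and one addition for each labelling of δP ∪ δQ. Each edge of this set lies in exactly two of δP, δQ and δX. Hence

$$
|\delta P\cup\delta Q|=\tfrac12\bigl(|\delta P|+|\delta Q|+|\delta X|\bigr)\le \tfrac32 w. \tag{3}
$$

So (2) computes J in O(ℓN^{3w/2}) ring operations.

These operations are cheap. Let ‖f‖ be the sum of the absolute values of the coefficients of f, so that ‖fg‖ ≤ ‖f‖·‖g‖. Choose integer constants c, d₀ ≥ 1 such that every entry of every A_v has norm at most c and exponents in [−d₀,d₀]. Every value we compute, including J, is a sum of at most N^{2ℓ} products of at most ℓ such entries. It therefore has

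$$
\text{exponents in }[-d,d],\ \ d=d_0\ell=O(n),\qquad\text{and norm at most } H=(cN^2)^{\ell}=2^{O(n)}. \tag{4}
$$

Schoolbook arithmetic on such polynomials takes poly(n) time. This proves the time bound.

## 4. The memory bound

We now evaluate the same recurrence in O(N^w+n) words, losing only a polynomial factor in time. First we make each table entry fit in a word. Then we reduce the number of tables to three.

### One word per entry

As in [M], we evaluate modulo small primes. Write J = Σ a_j q^j, and let p > 2d+1 be prime. The sum of ξ^k over ξ ∈ 𝔽_p^× is −1 if p−1 divides k, and 0 otherwise. By (4), for |j| ≤ d,

$$
a_j\equiv-\sum_{\xi\in\mathbb F_p^\times}\xi^{-j}J(\xi)\pmod p. \tag{5}
$$

Use the first ⌈log₂H⌉+2 = O(n) primes above 2d+1. Each is O(n log n) by Chebyshev's estimate, and their product exceeds 2H.

For each j in turn, compute (5) for these primes, recover a_j ∈ [−H,H] by Chinese remaindering, and write it out. This needs O(n) words and polynomially many evaluations of J(ξ) ∈ 𝔽_p, all of which reuse the same space. It remains to carry out one evaluation.

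### Three tables

Substitute q = ξ and reduce modulo p. Pad every table with zeros to length N^w, so that all tables lie in one vector space W over 𝔽_p. Then (2) reads

$$
t_X=B_X(t_P,t_Q)
$$

for a bilinear map B_X : W × W → W.

Keep three arrays x, y, z ∈ W. An *instruction* adds to one array, or subtracts from it, one of the following:

- another array;
- a leaf table;
- some B_X applied to the other two arrays.

An instruction of the last kind runs through the labellings in (3) and updates one entry of the target for each. So every instruction runs in place, in time poly(n)·N^{3w/2}, with O(n) extra words.

**Lemma 2.** *The root table can be computed with O(ℓ⁸) instructions. They can be generated one at a time in polynomial time and O(ℓ) words.*

*Proof.* Say that a program *adds f* if, for all initial contents of the arrays, its net effect is y ← y + f(x). In particular, it must restore x and z. The roles of the three arrays may be permuted.

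We use the cancellation identity of Ben-Or and Cleve [BC]; see [CM] for related uses in tree evaluation. If Λ(x,z) is linear in z, then the four steps

$$
y\leftarrow y-\Lambda(x,z);\quad z\leftarrow z+f(x);\quad y\leftarrow y+\Lambda(x,z);\quad z\leftarrow z-f(x) \tag{6}
$$

restore z and change y by Λ(x, z+f(x)) − Λ(x,z) = Λ(x,f(x)). Exchanging the signs in the first and third steps subtracts this vector instead.

Let X be a node, and let Y be either a node contained in X or the empty set. Let F_{X,Y}(x) be the table that the recurrence produces at X when t_Y is replaced by x. If Y is a node, then F_{X,Y} is linear. If Y = ∅, nothing is replaced, so F_{X,∅} is the constant t_X.

We construct programs that add and subtract F_{X,Y} recursively, splitting the tree as Brent does [Br]. Call s = |X∖Y| the *size* of the call (X,Y).

If X = Y or X is a leaf, one instruction suffices. Otherwise choose a minimal node Z with

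$$
Y\subseteq Z\subseteq X\quad\text{and}\quad |Z\setminus Y|>s/2.
$$

Such a node exists because X qualifies. It is not a leaf, since that would force Y = ∅ and |X| = 1. Name its children P and Q so that Y ⊆ P. Then

$$
F_{X,Y}(x)=F_{X,Z}\bigl(B_Z(F_{P,Y}(x),\,t_Q)\bigr).
$$

Now apply (6) three times. In each row, Λ is linear in z.

| Λ(x,z) | f(x) | Function added |
|---|---|---|
| B_Z(x,z) | F_{Q,∅}(x) = t_Q | g(x) = B_Z(x,t_Q) |
| g(z) | F_{P,Y}(x) | h(x) = g(F_{P,Y}(x)) |
| F_{X,Z}(z) | h(x) | F_{X,Y}(x) |

The resulting program consists of 8 instructions and 14 recursive calls: two to (X,Z), four to (P,Y) and eight to (Q,∅). Their sizes are bounded as follows.

- The call (X,Z) has size less than s/2, by the choice of Z.
- The call (P,Y) has size at most s/2, by the minimality of Z.
- The call (Q,∅) has size at most s. If Y = ∅, it has size at most s/2, again by minimality.

Thus a call that fails to halve the size has second argument ∅, and all of its own calls do halve the size. The recursion has depth at most 2log₂ℓ+2, so it executes O(14^{2log₂ℓ}) = O(ℓ⁸) instructions.

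A stack frame holds only node names, a sign, the roles of the arrays and a position in the program. This is O(1) words. The node Z is found by scanning the tree. To compute the root table, set the arrays to zero and add F_{V(G),∅}. ∎

By Lemma 2, each value J(ξ) takes poly(n)·N^{3w/2} time and O(N^w+n) words. Formula (5) recovers J from polynomially many such values. Since N^w = O(N^{cw}), this one algorithm meets both bounds, and the theorem is proved. ∎

## References

- **[BC]** M. Ben-Or and R. Cleve, *Computing algebraic formulas using a constant number of registers*, SIAM J. Comput. 21 (1992), 54–58.
- **[Bi]** D. Bienstock, *On embedding graphs in trees*, J. Combin. Theory Ser. B 49 (1990), 103–136.
- **[Br]** R. P. Brent, *The parallel evaluation of general arithmetic expressions*, J. ACM 21 (1974), 201–206.
- **[CM]** J. Cook and I. Mertz, *Catalytic approaches to the tree evaluation problem*, STOC 2020.
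- **[DDV]** J. M. Dudek, L. Dueñas-Osorio and M. Y. Vardi, *Efficient contraction of large tensor networks for weighted model counting through graph decompositions*, arXiv:1908.04381.
- **[JAW]** J. Jakes-Schauer, D. Anekstein and P. Wocjan, *Carving-width and contraction trees for tensor networks*, arXiv:1908.11034.
- **[Li]** S. Y. Li, *Fixed-parameter tractable computation of Reshetikhin–Turaev knot polynomials via tensor networks*, arXiv:2606.29662.
- **[LT]** R. J. Lipton and R. E. Tarjan, *A separator theorem for planar graphs*, SIAM J. Appl. Math. 36 (1979), 177–189.
- **[M]** C. Maria, *Parameterized complexity of quantum invariants*, arXiv:1910.00477. Published as *Parameterized complexity of quantum knot invariants*, SoCG 2021, LIPIcs 189, 53:1–53:17. Numbering follows the preprint.
- **[MS]** I. L. Markov and Y. Shi, *Simulating quantum computation by contracting tensor networks*, SIAM J. Comput. 38 (2008), 963–981.
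- **[O]** B. O'Gorman, *Parameterization of tensor network contraction*, TQC 2019; arXiv:1906.00013.
- **[RT]** N. Yu. Reshetikhin and V. G. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990), 1–26.
- **[Sch]** W. Schnyder, *Embedding planar graphs on the grid*, SODA 1990, 138–148.
- **[ST]** P. D. Seymour and R. Thomas, *Call routing and the ratcatcher*, Combinatorica 14 (1994), 217–241.
- **[T]** V. G. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, 2nd ed., de Gruyter, 2010.
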